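# Collisional heating and velocity tails in a vertically driven granular gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high-velocity statistics of homogeneous granular gases whose horizontal motion is sustained by collisions only. For the random restitution coefficient model of Barrat and Trizac, we compute the exponent and the amplitude of the tail from the collision law. The Gaussian cut-off used to fit experiments yields a Gaussian tail, so the exponent $3/2$ found with it can only be an effective one. We then remove the fitted input by considering inelastic hard spheres with a white noise acting along the vertical. In every dimension $d\ge2$ and for every inelasticity, we prove that steady states exist and that their horizontal tail has exponent exactly $3/2$. Its amplitude equals that of the vertical tail. The anisotropy appears in a correction of order $v^{3/4}\sqrt{\ln v}$, whose coefficient is obtained in closed form.

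## 1 Introduction

A gas of dissipative grains must be fed with energy to stay in motion, and no analogue of the Gibbs prescription is known for the steady state that it reaches. The velocity distribution is the simplest quantity on which theory and experiment can be compared. In a vertically vibrated cell, Rouyer and Menon [1] found that the horizontal velocities follow

$$P(v)\propto\exp[-(|v|/v_0)^\nu],\qquad \nu\simeq 3/2 .\tag{1}$$

The walls inject energy along the vertical, so the component being measured is heated only through collisions. This raises two questions. (i) How does the law of the projected collisions determine $\nu$? (ii) Can collisional heating produce $\nu=3/2$ without any fitted input?

One line of work models the projected collisions directly, by a random restitution coefficient (RRC) $\alpha$ that may exceed 1 [2]. If $\alpha$ is independent of the relative velocity $g_x$, power-law tails appear [2,3]. Barrat and Trizac [4] therefore introduced a conditional law with a cut-off $\mu(\alpha|g_x)\sim\exp[-(\alpha g_x)^2/(Rv_0^2)]$. With a fitted $2\le R\le4$, their simulations reproduce (1) over the measured range. They noted that the model is not predictive, and left open the derivation of $\mu$ and the three-dimensional case.

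A second line of work uses the stochastic thermostat, an isotropic white noise acting on every grain [5]. Van Noije and Ernst [6] obtained $\nu=3/2$ and the amplitude by dropping the collisional gain term. Gamba, Panferov and Villani [7] constructed steady states and proved a lower bound of this form. Bobylev, Gamba and Panferov [8] proved that $3/2$ is the exact order of the tail in an integrated sense.

In all of these thermostat results, however, the noise acts on the observed component. If it acts along the vertical only, the gain term is the sole source of horizontal velocity and cannot be dropped. The results we know for this situation are Gaussian closures for the two temperatures [9,10] and Monte Carlo evidence, in a model with discrete kicks, that the undriven component has the tail predicted for isotropic driving [11]. A similar inheritance occurs in a one-dimensional Maxwell mixture with one driven species [12].

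We answer both questions at the level of the homogeneous Boltzmann equation. Section 2 derives $\mu(\alpha|g_x)$ from the hard-sphere dynamics. Section 3 finds the tail of the RRC model for a prescribed $\mu$. Section 4 contains the main result: under purely vertical noise of strength $D$, with nominal restitution coefficient $\alpha_0$ and unit mean free path,

$$-\ln \mathrm{Prob}(v_x\ge r)=\frac{2\,r^{3/2}}{3\sqrt D}+\left[\frac\pi2\sqrt{\frac{3(3-\alpha_0)}{(1+\alpha_0)\sqrt D}}+o(1)\right]r^{3/4}\sqrt{\ln r}.\tag{2}$$

Throughout, $c$ and $C$ denote positive constants that may depend on the steady state and on fixed parameters.

## 2 Effective restitution coefficients

Consider smooth spheres in dimension $d\ge2$, with $0\le\alpha_0<1$. Write $v=(v_\perp,v_z)$, where $z$ is vertical, and let $x$ be a horizontal axis. Put $p=(1+\alpha_0)/2$ and $\lambda=2p(1-p)>0$. A collision with relative velocity $g=v-w$, unit normal $n$ and $u=g\cdot n>0$ gives

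$$v'=v-pun,\qquad w'=w+pun .$$

It follows that

$$|v'|^2=|v|^2-p(2-p)u^2-2pu\,w\cdot n,\qquad |v'|^2+|w'|^2=|v|^2+|w|^2-\lambda u^2.\tag{3}$$

Collisions occur at rate $\Gamma_g(dn)=\kappa u_+\,dn$, where $\kappa$ is chosen so that the total rate is $|g|$. The noise has generator

$$\mathcal D=D\,\partial_z^2+D_\perp\Delta_\perp,\qquad 0\le D_\perp<D .$$

The case of interest is $D_\perp=0$, but allowing a weaker horizontal noise costs nothing.

A *steady state* is a probability measure $f$ with zero mean and finite third moment such that

$$\int\mathcal D\varphi\,df+\iint f(dv)f(dw)\int\Gamma_g(dn)\,[\varphi(v')-\varphi(v)]=0\tag{4}$$

for all $C^2$ functions $\varphi$ that are bounded together with their first two derivatives. The moment condition says that the dissipated power is finite. It excludes cascades fed from infinite velocity [13]. If $f$ has a moment of order $l+1$, dominated convergence extends (4) to functions that grow, with their first two derivatives, at most like $|v|^l$. The collision frequency $\omega(v)=\int|v-w|f(dw)$ satisfies $|v|\le\omega(v)\le|v|+C$.

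If $D_\perp=0$ and $\varphi$ depends on $v_x$ only, the noise disappears from (4). The horizontal distribution is then stationary under momentum-conserving collisions alone, whose rate and outcome are averaged over the unobserved components. It is thus the steady state of an RRC model whose collision law is fixed by $f$.

To compute the law of $\alpha=|g_x^*|/|g_x|$, write the outgoing relative velocity as

$$g^*=(1-p)g+p|g|\varsigma,\qquad \varsigma=\hat g-2(\hat g\cdot n)n ,$$

where $\hat g=g/|g|$. Under $\Gamma_g/|g|$, the unit vector $\varsigma$ is uniform for $d=3$ and has angular density $|\varsigma-\hat g|/8$ for $d=2$. The collision rate per unit of $\xi=|g|\varsigma_x$ therefore vanishes for $|\xi|>|g|$, and otherwise equals

$$J(g,\xi)=\frac12\quad(d=3),\qquad J(g,\xi)=\sum_\pm\frac{|g-(\xi,\pm\eta)|}{8\eta}\quad(d=2),$$

with $\eta=\sqrt{|g|^2-\xi^2}$. Solving $g_x^*=\pm\alpha g_x$ for $\xi$ gives the exact formula

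$$\mu(\alpha|g_x)=\frac{|g_x|}{p\,\langle|g|\rangle}\,\big\langle J(g,\xi_+)+J(g,\xi_-)\big\rangle,\qquad \xi_\pm=\frac{\pm\alpha-1+p}{p}\,g_x .\tag{5}$$

The brackets denote the average over $f\otimes f$ at fixed $g_x\ne0$.

Molecular dynamics of disks shows a plateau for $\alpha<\alpha_0$, a small peak at $\alpha_0$ and a sharp cut-off [4,14]. Each has a counterpart in (5).

* For $\alpha<\alpha_0$ we have $|\xi_\pm|<|g_x|$. In three dimensions, $\mu$ is therefore exactly constant on this interval, whatever $f$.
* At $\alpha=\alpha_0$ we have $\xi_-=-g_x$. In two dimensions this gives $\eta=|g_z|$ and $J\ge |g_x|/(2|g_z|)$. Hence $\mu$ diverges there whenever the conditional density of $g_z$ is bounded below near 0.
* If $f$ is approximated by a Maxwellian of temperature $v_0^2$, then for $d=3$ we get $\langle J\rangle=\frac12\exp[-(\xi^2-g_x^2)_+/4v_0^2]$. This is a Gaussian cut-off with $R=(1+\alpha_0)^2$, which lies in the fitted range for realistic $\alpha_0$.

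The Maxwellian approximation is not used below. The exact cut-off is found at the end of Section 4.

## 3 Random Restitution Coefficient model

We now take the collision law as given, as in [4]. Velocities are scalar, and a pair with $g=v_1-v_2$ collides at rate $|g|$. Let $k(y|g)$ be the density of $y=\alpha|g|$, which depends on $g$ through $|g|$. The outgoing velocities are $(v_1+v_2\pm y)/2$. In this section a steady state is a probability density $P$, with finite moments of all orders, that satisfies

$$\omega(v)P(v)=\iint|g|\,k\big(|2v-v_1-v_2|\,\big|\,g\big)P(v_1)P(v_2)\,dv_1dv_2,\tag{6}$$

where $\omega(v)=\int|v-w|P(w)\,dw\ge c(1+|v|)$.

We assume that, for every $\epsilon>0$,

$$\big|\ln k(y|g)+I(|g|,y)\big|\le\epsilon(|g|^\gamma+y^\gamma)+C_\epsilon .\tag{7}$$

Here $I\ge0$ is continuous and homogeneous of degree $\gamma>0$, and $I>0$ whenever $y\ge|g|$ and $y>0$. For instance, a plateau followed by the cut-off of [4], $\mu\propto\exp[-b(\alpha^2-\alpha_1^2)_+g^2]$ with $0\le\alpha_1<1$ and $b=1/(Rv_0^2)$, has $\gamma=2$ and $I=b(y^2-\alpha_1^2g^2)_+$.

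**Theorem 1.** *Under (7), every steady state satisfies $\ln P(v)\sim-a_*|v|^\gamma$ as $|v|\to\infty$, where*

$$a_*=\inf\frac{I(|v_1-v_2|,|2v-v_1-v_2|)}{|v|^\gamma-|v_1|^\gamma-|v_2|^\gamma}\in(0,\infty).\tag{8}$$

*The infimum is over all triples with a positive denominator.*

*Proof.* Put $S=|v_1|^\gamma+|v_2|^\gamma$, and let $I$ stand for the numerator in (8). If $I=0$, then either $v$ lies strictly between $v_1$ and $v_2$, or $v=v_1=v_2$. In both cases $|v|^\gamma<S$, unless all three vanish. Compactness and homogeneity then give $a_*>0$.

For $0<a<a_*$, the function $I+a(S-|v|^\gamma)$ is positive away from the origin. By homogeneity it is at least $c(S+|v|^\gamma)$. So (7) provides $\delta\in(0,a)$ with

$$|g|\,k\le C\exp\big[(a-\delta)S-(a+\delta)|v|^\gamma\big].\tag{9}$$

Let $\tau=1-\delta/a<1$. Where $|v|^\gamma>\tau S$, the right side of (9) is at most $Ce^{-\delta|v|^\gamma}$. On the complement we use $\int k\,dv=1$ and $|g|\le C\omega(v_1)\omega(v_2)$. The numbers $z_q=\frac1{q!}\int|v|^{\gamma q}\omega P\,dv$ therefore obey

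$$z_q\le C\tau^q\sum_{i=0}^qz_iz_{q-i}+C^{q+1}.$$

For large $q$, the terms $i=0$ and $i=q$ are absorbed on the left. Since $q\tau^q\to0$, induction gives $z_q\le K^q$ for some $K$ and all $q\ge1$. Thus $Z(a)=\int e^{a|v|^\gamma}P\,dv$ is finite for small $a>0$.

Inserting (9) in (6) gives

$$P(v)\le CZ(a-\delta)^2e^{-(a+\delta)|v|^\gamma}.$$

If $a_c=\sup\{a:Z(a)<\infty\}$ were below $a_*$, this bound with $a=a_c$ would give $Z(a_c+\delta/2)<\infty$, which is impossible. Hence $P\le C_ae^{-a|v|^\gamma}$ for every $a<a_*$.

For the lower bound, restrict (6) to a bounded set of pairs. This gives $P(v)\ge ce^{-C|v|^\gamma}$, so $L=\limsup\,[-\ln P(v)]/|v|^\gamma$ is finite. Next fix $x_1,x_2$ with $|x_1|^\gamma+|x_2|^\gamma<1$, and restrict (6) to $v_i\in[x_iv,x_iv+1]$. The integral of $|g|$ over any unit square is at least $1/3$. Letting $|v|\to\infty$, we find

$$L\le L(|x_1|^\gamma+|x_2|^\gamma)+I(|x_1-x_2|,|2-x_1-x_2|).$$

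Hence $L\le a_*$. ∎

For the Gaussian cut-off, momentum conservation gives $v^2-S\le(y^2-g^2)/2$. Thus $I\ge2b(v^2-S)$, with equality at $v_1=v_2=v/2$. Whatever the width of the plateau,

$$\ln P(v)\sim-\frac{2v^2}{Rv_0^2}.\tag{10}$$

The value $\nu\simeq3/2$ obtained with this cut-off can therefore describe a finite range of velocities only. Within the class (7), a true exponent $3/2$ must be put in by hand, through $\gamma$.

The projected dynamics of Section 2 is not of this type. Its rate involves the unobserved components, and grazing collisions keep a finite weight up to $\alpha=1$. These collisions turn out to control the tail.

## 4 Vertical stochastic thermostat model

Define

$$A=\frac2{3\sqrt D},\qquad B^2=\frac{9A}2\,\frac{2-p}p=\frac{3(3-\alpha_0)}{(1+\alpha_0)\sqrt D},\qquad \sigma(r)=r^{3/4}\sqrt{\ln r}.$$

**Theorem 2.** *Let $d\ge2$, $0\le\alpha_0<1$ and $0\le D_\perp<D$. Then (4) has a steady state. Let $f$ be any steady state, let $e$ be a unit vector at angle $\theta\in[0,\pi/2]$ from the vertical axis, and let $0<\rho\le\infty$. As $r\to\infty$,*

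$$-\ln f\big(r\le v\cdot e\le r+\rho\big)=Ar^{3/2}+\big(B\theta+o(1)\big)\sigma(r).\tag{11}$$

Equation (2) is the case $\theta=\pi/2$, $\rho=\infty$. A finite $\rho$ gives the same law for a histogram with any fixed bin width.

The mechanism is as follows. A grain is first accelerated along the vertical, which has probability about $e^{-Ar^{3/2}}$. It is then turned by $N$ grazing collisions, each of angle $\theta/N$. Each has probability about $r^{-3/2}$ and removes a fraction $\frac{2-p}{2p}(\theta/N)^2$ of the speed. The extra cost in the exponent is

$$\frac32N\ln r+\frac{3A}4\,\frac{2-p}p\,\frac{\theta^2r^{3/2}}N ,$$

whose minimum over $N$ is $B\theta\sigma(r)$.

In the proof, Step 1 establishes existence. Steps 2–4 show that no other history is more likely, and Steps 5–6 realize this one. We abbreviate $\Lambda=\sqrt{\ln r}$ and $\sigma=\sigma(r)$.

**Step 1: existence.** For $M\ge1$, multiply $\Gamma_g$ by $\min(1,M/|g|)$, and call the resulting collision operator $Q_M$. Then $f+Q_M(f,f)/M$ is a probability measure. Define

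$$Tf=(1-\mathcal D/M)^{-1}\big[f+Q_M(f,f)/M\big].$$

The resolvent is the convolution with a centred probability measure of second moment $2D_0/M$, where $D_0=D+(d-1)D_\perp$. The map $T$ is weakly continuous and preserves zero mean.

Let $E(f)=\int|v|^2df$ and $c_0=\lambda/(d+1)$. From (3) and $\int u^2\,\Gamma_g(dn)=2|g|^3/(d+1)$ we obtain

$$E(Tf)=E(f)+\frac1M\Big[2D_0-c_0\iint\min(|g|,M)|g|^2\,df\,df\Big].\tag{12}$$

The double integral is at least $2E(f)-1$. So $T$ preserves the convex, weakly compact set of centred probability measures with $E\le(2D_0+c_0)/(2c_0)$. The Schauder–Tychonoff theorem gives a fixed point $f_M$, which solves the truncated form of (4).

Let $f$ be a weak limit of $f_M$ along a sequence $M\to\infty$. The uniform energy bound lets us pass to the limit in the mean and in (4), whose integrand grows at most linearly. For $f_M$ the double integral in (12) equals $2D_0/c_0$. By lower semicontinuity $\iint|g|^3df\,df<\infty$, so $f$ has a finite third moment.

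**Step 2: a comparison principle.** Let $f_v$ be the restriction of $f$ to $|w|\le|v|$, with the sphere $|w|=|v|$ given weight $1/2$. Put

$$\mathcal M\varphi(v)=\mathcal D\varphi(v)+\int f_v(dw)\int\Gamma_g(dn)\,[\varphi(v')+\varphi(w')-\varphi(v)].$$

In (4), exchange the two particles whenever $w$ is the faster, and discard the term $-\varphi(w)$. This shows that $\int\mathcal M\varphi\,df\ge0$ for every admissible $\varphi\ge0$.

Let $\varphi_k=(1+|v|^2)^k$ with $k\ge1$, and write $s=n\cdot\hat v$. As $|v|\to\infty$, dominated convergence gives

$$\frac{\mathcal M\varphi_k}{|v|\varphi_k}\to\kappa\int s_+\Big\{[1-p(2-p)s^2]^k+(ps)^{2k}-1\Big\}dn .$$

The limit is negative, because $1-p(2-p)s^2+p^2s^2=1-\lambda s^2<1$ for $s\ne0$. So $\mathcal M\varphi_k\le-\varphi_k$ for large $|v|$.

**Lemma.** *Let $\varphi>0$ be $C^2$, with $\varphi/\varphi_1\to\infty$ at infinity. If $\mathcal M\varphi\le-\varphi$ for large $|v|$, then $\int\varphi\,df<\infty$.*

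*Proof.* We truncate $\varphi$ by a multiple of the energy, in the spirit of [15]. Take $H$ smooth, concave and nondecreasing, with $H(t)=t$ for $t\le1$ and $H$ constant for $t\ge2$. The function $\Phi_L=L\varphi_1H(\varphi/L\varphi_1)$ is a multiple of $\varphi_1$ outside a ball, so it is admissible.

Choose $r_*$ such that the inequalities for $\varphi$ and $\varphi_1$ both hold when $|v|\ge r_*$, and fix such a $v$. A tangent line to $H$ provides $b_1,b_2\ge0$ with $\Phi_L\le b_1\varphi+b_2\varphi_1$ everywhere and equality at $v$. Therefore

$$\mathcal M\Phi_L(v)\le b_1\mathcal M\varphi(v)+b_2\mathcal M\varphi_1(v)\le-\Phi_L(v).$$

For large $L$ we have $\Phi_L=\varphi$ on $|v|\le2r_*$, so $\mathcal M\Phi_L=\mathcal M\varphi\le C$ on $|v|\le r_*$. Since $\int\mathcal M\Phi_L\,df\ge0$, we get $\int_{|v|\ge r_*}\Phi_L\,df\le C$. Now let $L\to\infty$. ∎

Taking $\varphi=\varphi_k$ with $k>1$ shows that all the moments $m_j=\int|v|^jdf$ are finite.

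**Step 3: the speed distribution.** We show that

$$\int e^{a|v|^{3/2}}df<\infty\quad\text{for all }a<A,\tag{13}$$

by the moment method of [8] and the summation argument of [16].

Use $\varphi=|v|^{j-1}$ in (4), with $j\ge3$, and put $W=|v|^2+|w|^2$. The loss term is at least $m_j$. By (3), $u|v'|^{j-1}\le u(W-\lambda u^2)^{(j-1)/2}\le Cj^{-1/2}W^{j/2}$. Since $\varphi$ is convex, $\mathcal D\varphi\le D\Delta\varphi$. Hence

$$m_j\le\frac C{\sqrt j}\iint W^{j/2}df\,df+D(j-1)(j+d-3)\,m_{j-3}.$$

For $|w|\le|v|$, concavity gives $W^{3/4}\le|v|^{3/2}+\frac34|w|^{3/2}$. Take $j=3q/2$ and set $z_q=m_{3q/2}/q!$. As $9D/4=A^{-2}$, we obtain for $q\ge2$

$$z_q\le\epsilon_q\sum_{i=0}^q(3/4)^iz_iz_{q-i}+(1+\epsilon_q)A^{-2}z_{q-2},\qquad\epsilon_q\to0 .$$

Let $Z_l(a)=\sum_{q\le l}z_qa^q$. For every $\epsilon>0$ there is then a $q_0$ such that, for all $l$ and $a\ge0$,

$$Z_l(a)\le Z_{q_0}(a)+\big[\epsilon Z_l(3a/4)+(1+\epsilon)a^2/A^2\big]Z_l(a).\tag{14}$$

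First take $\epsilon=0.1$. Choose $a_1>0$ with $Z_{q_0}(a_1)\le1.1$ and $1.1\,a_1^2/A^2\le0.1$. If $Z_l(a)=2$ for some $a\le a_1$, then (14) gives $2\le1.7$. Since $Z_l(0)=1$, it follows that $Z_\infty(a_1)\le2$.

Next suppose that $a<A$ and $Z_\infty(3a/4)<\infty$. For small $\epsilon$, the bracket in (14) is bounded by a constant less than 1, so $Z_\infty(a)<\infty$. Iterating proves (13).

**Step 4: upper bound on the probability.** Fix $\epsilon>0$, and let $\theta(v)$ be the angle between $v$ and the vertical axis. Choose a smooth function $h$ on the unit sphere such that

* $h=-\epsilon$ on two small open caps around the poles,
* $h(\hat v)\ge B\theta(v)-2\epsilon$ everywhere,
* $\max|\nabla h|<B$.

A function of $\theta$ that is constant near $0$ and $\pi/2$, and has slope slightly below $B$ in between, will do. Let $\psi$ be a smooth function equal to $A|v|^{3/2}+h(\hat v)\sigma(|v|)$ for $|v|\ge2$, and put $\zeta=\psi-A|v|^{3/2}$. We check that the Lemma applies to $\varphi=e^\psi$. In this check $r=|v|$ is large, $|w|\le r$, and $u=r^{1/4}t$.

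We need two increment bounds. By concavity, for every $X\in\mathbb R^d$,

$$A|X|^{3/2}-Ar^{3/2}\le\tfrac34Ar^{-1/2}(|X|^2-r^2).\tag{15}$$

Also, $\nabla\zeta=h\sigma'\hat v+(\sigma/r)\nabla h$, the Hessian of $\zeta$ is $O(\sigma/r^2)$, and $|n\cdot\hat v|\le(u+|w|)/r$. Taylor's formula gives

$$\zeta(v')-\zeta(v)\le pu\frac\sigma r|\nabla h(\hat v)|+Cu(u+|w|)\frac\sigma{r^2}\tag{16}$$

for $u\le r/2$. For larger $u$, (16) holds because $|\zeta|\le C\sigma$ on the ball of radius $2r$.

*Slow partners, $|w|\le r^{1/8}$.* Here $|w'|\le pr+2r^{1/8}$ with $p<1$, so $\varphi(w')\le e^{-cr^{3/2}}\varphi(v)$. Put $c_1=\frac34Ap(2-p)$. Equations (3), (15) and (16) give, uniformly,

$$\psi(v')-\psi(v)\le-(c_1-o(1))t^2+\big(p|\nabla h(\hat v)|\Lambda+1\big)t .$$

The range $u>|g|/2$ contributes $O(e^{-cr^{3/2}})$ to the gain. On the remaining range, the density of $u$ under $dn$ is at most $C/r$. The gain from slow partners, divided by $\varphi(v)$, is therefore at most

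$$Cr^{-1/2}\int_0^\infty t\,e^{-(c_1-o(1))t^2+(p|\nabla h|\Lambda+1)t}\,dt\le r^{-\frac12+\frac32|\nabla h(\hat v)|^2/B^2+o(1)}.\tag{17}$$

We used $p^2/(4c_1)=3/(2B^2)$. This is where the value of $B$ enters the upper bound.

*Fast partners, $r^{1/8}<|w|\le r$.* Let $X$ be $v'$ or $w'$. If $|X|\le r/2$, then $\psi(X)\le\psi(v)$. Otherwise $\zeta(X)-\zeta(v)\le C(u+|w|)\sigma/r$. For $v'$ this follows from (16), and for $w'$ it follows from $u+|w|\ge|w'|>r/2$. Since $|X|^2-r^2\le|w|^2-\lambda u^2$, (15) gives

$$\psi(X)-\psi(v)\le\tfrac34A|w|^{3/2}-ct^2+Ct\Lambda+C|w|\frac\sigma r\le\tfrac45A|w|^{3/2}+C\ln r .$$

The gain from fast partners, divided by $\varphi(v)$, is thus at most $r^C\int_{|w|>r^{1/8}}e^{\frac45A|w|^{3/2}}df$. This tends to zero by (13).

*Loss and noise.* The loss rate satisfies $\int|g|f_v(dw)\ge r-o(1)$. For the noise, $\mathcal D\psi=O(r^{-1/2})$ and

$$\nabla\psi=\big(\sqrt{r/D}+h\sigma'\big)\hat v+(\sigma/r)\nabla h .$$

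Outside the caps,

$$\mathcal D\varphi/\varphi=r\big[1-(1-D_\perp/D)\sin^2\theta(v)\big]+O(r^{1/4}\Lambda)\le(1-c)r ,$$

while (17) is $o(r)$ because $\max|\nabla h|<B$. Inside the caps, $\nabla h=0$, so (17) is $o(1)$, and

$$\mathcal D\varphi/\varphi\le\big(\sqrt r-\epsilon\sqrt D\,\sigma'\big)^2+o(1)\le r-cr^{1/4}\Lambda .$$

In both regions $\mathcal M\varphi/\varphi\to-\infty$. The Lemma gives $\int e^\psi df<\infty$.

Now let $r$ be the threshold in (11), and suppose $v\cdot e\ge r$. If the angle between $v$ and $e$ is at most $\epsilon$, then $\psi(v)\ge Ar^{3/2}+(B\theta-C\epsilon)\sigma(r)$. Otherwise $|v|\ge r/\cos\epsilon$, and the same inequality holds for large $r$. By Markov's inequality,

$$f(v\cdot e\ge r)\le C_\epsilon\exp\big[-Ar^{3/2}-(B\theta-C\epsilon)\sigma(r)\big].\tag{18}$$

**Step 5: vertical flights.** As in [7], we discard the gain term and use a maximum principle. Let $\mathcal C$ be a horizontal cube of any side $K$, centred at a point $v^0$ in the support of the law of $v_\perp$. Define $\chi(v_\perp)=\prod_i\cos^4[\pi(v_i-v^0_i)/K]$ on $\mathcal C$, and $\chi=0$ outside. This function is $C^2$ and satisfies $\Delta_\perp\chi\ge-C\chi$.

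Let $F$ be the $v_z$-marginal of $\chi f$. Test (4) with $\chi(v_\perp)\phi(v_z)$, where $\phi\ge0$ is smooth with compact support. Dropping the gain, we obtain

$$DF''\le(|z|+C)F$$

in the sense of distributions. Thus $F''$ is a measure and $F$ is a continuous function. Pick $z_0$ with $F(z_0)>0$, and $C'$ with $|z|+C\le z+C'$ for $z\ge z_0$. Let $F_0$ be the multiple of the Airy function $\mathrm{Ai}[(z+C')/D^{1/3}]$ that equals $F$ at $z_0$. It solves $DF_0''=(z+C')F_0$.

On a maximal interval of $(z_0,\infty)$ where $F<F_0$, the difference $F-F_0$ is concave and vanishes at each finite endpoint. This is impossible on a bounded interval. On an unbounded one it forces $F-F_0\to-\infty$, which contradicts $F\ge0$. Hence $F\ge F_0$ for $z\ge z_0$. The same argument applies to negative $z$. The asymptotics of Ai then give, for large $Y$ and either sign,

$$f\big(v_\perp\in\mathcal C,\ Y\le\pm v_z\le Y+1\big)\ge\exp\big(-AY^{3/2}-C\sqrt Y\big).\tag{19}$$

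**Step 6: the chain of grazing collisions.** We iterate the gain term, as is done for Maxwellian lower bounds in the elastic case [17]. Let $G(S)=\iint df\,df\int\Gamma_g(dn)\,1_S(v')$ be the rate of arrivals in $S$. For $S\subset\{|v|\le2r\}$, let $S^+$ be the $r^{-1/2}$-neighbourhood of $S$. Mollification gives a function $1_S\le\varphi\le1_{S^+}$ whose second derivatives are $O(r)$. Then (4) yields

$$G(S)\le\int(\omega\varphi-\mathcal D\varphi)\,df\le Cr\,f(S^+).\tag{20}$$

It suffices to treat finite $\rho$. Suppose first that $\theta>0$. Fix $\tau,\epsilon>0$, and set

$$N=\Big\lceil\frac{\theta r^{3/4}}{\tau\Lambda}\Big\rceil,\qquad\beta=\frac\theta N,\qquad\delta=(1+\epsilon)\frac{2-p}{2p}r\beta^2,\qquad r_k=r+\rho+1+(N-k)\delta .$$

Note that $\beta\gg r^{-3/4}$, $\delta\gg r^{-1/2}$ and $N\delta=O(r^{1/4}\Lambda)$. Let $e_0,\dots,e_N=e$ be equally spaced unit vectors on the arc from the nearer pole to $e$. Define

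$$S_k=\{v:\ r_k\le|v|\le r_0+2,\ \ \angle(v,e_k)\le r^{-3/4}\}.$$

For large $r$, $S_0$ contains the set in (19) with $Y=r_0$.

Take $v\in S_k$ with $k<N$, and a partner $w$ in a fixed ball of $f$-mass at least $1/2$. Write $e_{k+1}=\cos\beta'\,\hat v-\sin\beta'\,m_0$, where $m_0\perp v$ is a unit vector and $|\beta'-\beta|\le r^{-3/4}$. Consider the normals $n=s\hat v+\sqrt{1-s^2}\,m$, with $m\perp v$ a unit vector, that satisfy

$$|ps-\beta'|\le\tfrac18r^{-3/4},\qquad\beta'|m-m_0|\le\tfrac18r^{-3/4}.$$

They have surface measure at least $cr^{-3/4}\Lambda^{2-d}$. For these normals, $u=|v|s+O(1)=(1+o(1))r\beta/p\ge r^{1/4}$. Their total collision rate is thus at least $cr^{-1/2}\Lambda^{2-d}$.

After such a collision, $v'/|v|=\hat v-ps\,m+O(1/r)$. This vector is within $r^{-3/4}/3$ of $e_{k+1}$, so $\angle(v',e_{k+1})\le r^{-3/4}/2$. Moreover, (3) gives

$$|v|-|v'|=(1+o(1))\frac{\delta}{1+\epsilon}.$$

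Since $\delta\gg r^{-1/2}$, the whole ball of radius $r^{-1/2}$ around $v'$ lies in $S_{k+1}$. All these estimates are uniform in $k$, $v$ and $w$. By (20),

$$f(S_{k+1})\ge c\,r^{-3/2}\Lambda^{2-d}f(S_k).$$

We iterate this inequality and apply (19), using $Ar_0^{3/2}=Ar^{3/2}+\frac32Ar^{1/2}N\delta+o(\sigma)$. The result is

$$-\ln f(S_N)\le Ar^{3/2}+\theta\Big[(1+\epsilon)\frac{3A}4\,\frac{2-p}p\,\tau+\frac3{2\tau}\Big]\sigma+o(\sigma).\tag{21}$$

The minimum of the bracket over $\tau$ is $B\sqrt{1+\epsilon}$. If $\theta=0$, take $N=0$ and $\delta=0$; then (21) follows directly from (19).

One more collision places the grain in the bin. For $v\in S_N$, the excess $X=v\cdot e-r-\rho/2$ lies in $[1/2,r^{1/2}]$. Take $w$ in the same ball as before. On the hemisphere $u\ge0$, the decrement $(v-v')\cdot e=pu\,(n\cdot e)$ vanishes on the boundary and exceeds $r/3$ at $n=\hat g$. It therefore equals $X$ at some normal $n_0$, where $u\ge1/2$.

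Both $u$ and the decrement are $O(r)$-Lipschitz in $n$. On a cap of radius $c/r$ around $n_0$, we thus have $u\ge1/4$ and $|v'\cdot e-r-\rho/2|\le\rho/4$. Also $|v'|\le2r$. Applying (20) once more gives

$$f(r\le v\cdot e\le r+\rho)\ge c\,r^{-d}f(S_N).$$

Together with (18) and (21), and since $\epsilon$ is arbitrary, this proves Theorem 2. ∎

The same estimates determine the cut-off of the collision law (5).

**Corollary.** *Fix $K>0$. In any steady state, among the collisions with $|g_x|\le K$, the fraction with $\alpha|g_x|\ge y$ is*

$$\exp\Big[-\big(1+o(1)\big)\frac A{\sqrt2}\Big(\frac yp\Big)^{3/2}\Big],\qquad y\to\infty.\tag{22}$$

*Proof.* Such a collision requires $|g|\ge y/p-K$. The upper bound follows from (13) and $|g|^{3/2}\le\sqrt2\,(|v|^{3/2}+|w|^{3/2})$.

For the lower bound, take $v_\perp,w_\perp$ in the cube $\mathcal C$ of side $K$. Take $v_z$ and $-w_z$ in $[Y,Y+1]$, with $Y=(1+\epsilon)y/(2p)$. By (19), these pairs have mass at least $\exp(-2AY^{3/2}-C\sqrt Y)$. Let $e_x$ be the unit vector along $x$. The normal parallel to $\hat g-e_x$ gives $\varsigma=e_x$. Since $\hat g$ is nearly vertical, a cap of fixed size around this normal has rate bounded below and gives $\varsigma_x\ge1/(1+\epsilon/2)$. Then $g_x^*\ge y$ for large $y$. Let $\epsilon\to0$. ∎

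## 5 Conclusion

Collisional heating alone can produce the exponent $3/2$, with no fitted function. Under vertical white noise, the horizontal velocities obey an RRC dynamics whose law (5) follows from the hard-sphere collision rule. Both the cut-off of this law and the velocity tail have exponent $3/2$, in every dimension $d\ge2$ and for every inelasticity. A prescribed Gaussian cut-off gives the Gaussian tail (10) instead.

The horizontal and vertical tails share their leading amplitude, because a long chain of grazing collisions turns a fast grain at almost no cost in speed. Their ratio still tends to zero, as $\exp[-(\frac\pi2B+o(1))r^{3/4}\sqrt{\ln r}]$. The coefficient $B$ depends neither on the dimension nor on $D_\perp<D$, so an arbitrarily weak anisotropy of the noise produces the full correction.

These results are asymptotic. They do not show that the model fits the data of [1] at thermal velocities, where the isotropic thermostat is known to fail [4], and they do not contradict the fit of [4] over its finite range. They assume homogeneity and molecular chaos, and they replace the walls by a noise. Theorem 1 takes the existence of a steady state as given. Theorem 2 proves existence and holds for every steady state, but does not assert uniqueness. A natural next step is to locate the velocity at which (11) sets in.
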